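\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Exact Positivity Condition and Scaling Laws for the Secrecy Capacity of a Gaussian Wiretap Channel With ADCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a complex Gaussian wiretap channel in which both receivers quantize their observations. For finite-resolution analog-to-digital converters (ADCs), Nam and Lee proved that the secrecy capacity is positive if the two channel gains differ in magnitude. We find the exact condition, for quantizers with cells of any shape: the secrecy capacity is zero if and only if the gains have equal magnitude and the eavesdropper's partition of the input plane refines the legitimate receiver's. In all other cases a positive rate is achievable with no leakage at all and with arbitrarily small amplitude. We also treat multiple antennas. We then determine how much secrecy can be guaranteed against an eavesdropper with $k$-level ADCs. If its gain is the smaller one, the answer is $\Theta(1)$. Otherwise it is $\Theta(k^{-2})$, unless the two phases differ by a multiple of $\pi/2$. In that case it is eventually zero for equal gains and $e^{-\Theta(k)}$ for unequal gains, and we locate the exponent within a factor $\sqrt2$.
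\end{abstract}

\section{Introduction}

In the wiretap channel \cite{wyner,CK}, a message must reach one receiver while staying hidden from another. When both links are Gaussian, this can be done at a positive rate only if the legitimate receiver has the higher signal-to-noise ratio \cite{LH}.

Digital receivers see the signal through ADCs, and this changes the picture. Nam and Lee \cite{NL} showed that if both receivers use finite-resolution ADCs, the secrecy capacity is positive whenever the channel gains satisfy $|w_1|\ne|w_2|$, even when the eavesdropper has the stronger channel and the finer ADCs. Their scheme sends one of two points, one of which is large enough to saturate both receivers. It leaves open what happens when $|w_1|=|w_2|$, when the amplitude is limited, or when the eavesdropper has more antennas. It also does not say how large the positive rate is.

In this paper we first give a necessary and sufficient condition for positivity. The secrecy capacity vanishes only in the obvious case, where the eavesdropper owns a copy of the legitimate receiver or a refinement of it. The reason is linear-algebraic. A finite quantizer imposes finitely many linear conditions on the input distribution, and the transmitter can signal in directions that these conditions miss.

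We then let the eavesdropper choose the best $k$-level ADCs and ask what rate survives. The answer depends sharply on the phases. Against a stronger eavesdropper with a generic phase, each extra bit of resolution costs only a constant factor in the rate. When the phases are aligned, the rate is doubly exponentially small in the number of bits.

Section~\ref{sec:model} gives the model and discusses earlier work. Section~\ref{sec:pos} proves the positivity conditions, and Section~\ref{sec:scale} proves the scaling laws. Section~\ref{sec:concl} lists what remains open.

\subsection{Notations}
Logarithms are natural, and $\mathbb C$ is identified with $\R^2$. The letters $G,G'$ denote independent standard Gaussian variables or vectors. The density of $\sqrt s\,G$ is $\varphi_s$, and $\Phi$ is the standard normal distribution function. We write $f\lesssim g$ or $f=O(g)$ if $|f|$ is at most a constant times $g$. Constants may depend on the gains, the power and the legitimate receiver's ADCs, but not on the eavesdropper's ADCs.

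\section{Problem Formulation}\label{sec:model}

\subsection{Model}
For an input $X\in\mathbb C$, the legitimate receiver ($i=1$) and the eavesdropper ($i=2$) observe
\begin{equation}
Y_i=\mathcal Q_i(w_iX+N_i),\qquad N_i\sim\mathcal{CN}(0,2).
\end{equation}
The channel is memoryless, the gains $w_i$ are nonzero, and all parameters are known. Each quantizer $\mathcal Q_i$ is a Borel map onto a finite set $\mathcal Y_i$ whose cells have positive area, and $|\mathcal Y_1|\ge2$. Let $\Pi_i$ be the partition of the input plane into the sets $w_i^{-1}\mathcal Q_i^{-1}(y)$. Then $Y_i$ is distributed as the cell of $\Pi_i$ that contains $X+G/|w_i|$.

A receiver \emph{uses ADCs} if it quantizes the real and imaginary parts separately, each into at least two intervals. This is the model of \cite{NL}. The partition $\Pi_i$ is then a rotated grid, and we call its lines \emph{threshold lines}. The channel is \emph{aligned} if $\angle w_1-\angle w_2$ is a multiple of $\pi/2$.

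A possibly randomized encoder maps a uniform message $M$ to $X^n$, subject to $\frac1n\sum_t\E|X_t|^2\le J$ with $J>0$. A rate is achievable if the error probability and $\frac1nI(M;Y_2^n)$ tend to zero. The supremum of such rates is the secrecy capacity $C_s$. A rate is achievable \emph{with zero leakage} if moreover $I(M;Y_2^n)=0$ for every $n$.

\subsection{Previous Work and Our Contribution}

\subsubsection{Wiretap Channel}
Without a power constraint, the rate $I(U;Y_1)-I(U;Y_2)$ is achievable for any finite $U$ with $U-X-(Y_1,Y_2)$ \cite{CK}. We take $U$ uniform on $\{\pm1\}$. Each conditional second moment of $X$ is then at most $2\E|X|^2$, so staying silent for part of the time gives
\begin{equation}\label{eq:ach}
C_s\ge\min\Big\{1,\frac{J}{2\E|X|^2}\Big\}\big(I(U;Y_1)-I(U;Y_2)\big).
\end{equation}
For such $U$, any $Y$ and any $|g|\le1$, the standard quadratic bounds on binary entropy give
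\begin{equation}\label{eq:quad}
\tfrac12\big(\E[Ug(Y)]\big)^2\le I(U;Y)\le\E\big[\E[U|Y]^2\big].
\end{equation}
Also, $C_s=0$ if the eavesdropper can simulate the legitimate channel by processing $Y_2$.

\subsubsection{Channels with ADCs}
Point-to-point capacity with ADCs is studied in \cite{SDM}. The limited range of an eavesdropper's ADC is exploited in \cite{SGP}, with the help of a shared short-lived key. For the present model, the best positivity result we know is that of \cite{NL}. We know of no earlier bounds on the optimal dependence on the eavesdropper's resolution.

\subsubsection{Our Contribution}
Theorems~\ref{thm:pos} and~\ref{thm:mimo} settle positivity, and Theorem~\ref{thm:scale} gives the scaling laws. Several tools are borrowed. Lemma~\ref{lem:null} is the null-space criterion for perfect privacy \cite{BY}, \cite[Prop.~1]{RG}; our task is to decide when it applies. Lemma~\ref{lem:sato} is a Sato-type converse, as used in \cite{KW}. The aligned case is related to approximating a Gaussian by a finite Gaussian mixture. For that problem, Gauss quadrature was used in \cite{WV} and spectral lower bounds in \cite{MWY}. Rescaled Gauss--Hermite rules appear in \cite{KS,KOG}.

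\section{Exact Condition for a Positive Secrecy Rate}\label{sec:pos}

\begin{theorem}\label{thm:pos}
For arbitrary finite quantizers, $C_s=0$ if and only if $|w_1|=|w_2|$ and every cell of $\Pi_1$ is a union of cells of $\Pi_2$ up to a null set.

In every other case, let $\mathcal X$ be any nonempty open subset of $\{|x|^2<J\}$. Then a positive rate is achievable with zero leakage, using at most $|\mathcal Y_2|+1$ input points, all in $\mathcal X$.
\end{theorem}

The idea is to look for two input distributions that give the same law of $Y_2$ but different laws of $Y_1$. Let $V_i$ be the linear span of the functions $x\mapsto P_{Y_i|X}(y|x)$, $y\in\mathcal Y_i$. These functions are real analytic.

\begin{lemma}\label{lem:null}
If $V_1\not\subset V_2$, the second assertion of Theorem~\ref{thm:pos} holds. If $V_1\subset V_2$, no positive rate is achievable with zero leakage.
\end{lemma}
\begin{IEEEproof}
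Suppose that $f=P_{Y_1|X}(y|\cdot)\notin V_2$. By analyticity, restriction to $\mathcal X$ is injective on $V_2+\R f$. Hence there are at most $|\mathcal Y_2|+1$ points of $\mathcal X$ whose evaluations form a basis of the dual of this space. So some signed measure $\nu$ on these points annihilates $V_2$ and has $\int f\,d\nu=1$.

Since $1\in V_2$, the positive and negative parts of $\nu$ have equal mass. Normalize them to distributions $P_{+}$ and $P_{-}$, and draw $X$ from $P_U$. The channel $U\to Y_1$ has positive capacity. With any code for it, $Y_2^n$ has the same law for all codewords.

If $V_1\subset V_2$, then the law of $Y_1^n$ given $M$ is a fixed linear function of the law of $Y_2^n$ given $M$. Zero leakage thus makes $Y_1^n$ independent of $M$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pos}]
Under the stated condition the eavesdropper can simulate $Y_1$, so $C_s=0$. By Lemma~\ref{lem:null}, it remains to derive the condition from $V_1\subset V_2$.

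Put $s_i=|w_i|^{-2}$ and let $B$ be a cell of $\Pi_1$. The inclusion gives a function $g$, constant on the cells of $\Pi_2$, with
\[
\mathbf 1_B*\varphi_{s_1}=g*\varphi_{s_2}.
\]
Gaussian convolution is injective on $L^\infty$, by uniqueness of the two-sided Laplace transform. Also, a continuous function on the plane that takes finitely many values almost everywhere (a.e.) is constant.

If $s_1>s_2$, then $g=\mathbf 1_B*\varphi_{s_1-s_2}$ a.e. The right side is therefore constant, and by injectivity $\mathbf 1_B$ is constant a.e. If $s_1<s_2$, then $\mathbf 1_B=g*\varphi_{s_2-s_1}$ a.e., and again $\mathbf 1_B$ is constant a.e. Both cases are impossible, because $B$ and its complement have positive area. Hence $s_1=s_2$ and $\mathbf 1_B=g$ a.e.
\end{IEEEproof}

\begin{corollary}\label{cor:adc}
If both receivers use ADCs, then $C_s=0$ if and only if $|w_1|=|w_2|$ and every threshold line of the legitimate receiver is a threshold line of the eavesdropper. In particular, $C_s>0$ for every channel that is not aligned.
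\end{corollary}

We turn to multiple antennas. Let the input be $x\in\R^d$, and let each receiver have finitely many \emph{branches}. A branch passes $h^{\mathsf T}x+G$ through an ADC with at least one and finitely many thresholds. Here $h\ne0$ is its gain, and the noises of the branches are independent. A complex antenna gives two branches.

Each threshold $q$ of a branch defines a \emph{comparator} $\ell(x)=h^{\mathsf T}x-q$, and we identify $\ell$ with $-\ell$. A \emph{selection} of a receiver is a multiset formed by taking at most one comparator from each of its branches.

\begin{theorem}\label{thm:mimo}
A positive rate is achievable with zero leakage if and only if some selection of the legitimate receiver is not a selection of the eavesdropper.

The same condition is necessary and sufficient for $C_s>0$ if the legitimate receiver has one-bit ADCs, or if no two gains of the eavesdropper are equal up to sign.
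\end{theorem}

Thus a single comparator that the eavesdropper does not duplicate exactly gives $C_s>0$, however many antennas it has.

\begin{lemma}\label{lem:alg}
For distinct comparators $\ell_1,\dots,\ell_n$, the functions $z_{\ell_i}=2\Phi(\ell_i)-1$ are algebraically independent over $\R$.
\end{lemma}
\begin{IEEEproof}
Restrict $x$ to a generic line through the origin. Then $\ell_i=a_it+b_i$ with $a_i\neq0$, and the pairs $(a_i,b_i)$ are distinct up to sign. Write $z_i$ for the restricted functions. The derivative $z_i'$ is a nonzero multiple of $e^{p_i}$, where the polynomials $p_i=-a_i^2t^2/2-a_ib_it$ are distinct. Let $F=\mathbb C(t,e^{p_1},\dots,e^{p_n})$.

We use Ostrowski's theorem \cite{Ost,Kol}: if meromorphic functions have derivatives in a differential field $F\supset\mathbb C$ of meromorphic functions and are algebraically dependent over $F$, then a nontrivial $\mathbb C$-linear combination of them lies in $F$. It therefore suffices to show that the space
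\[
L=\Big\{c\in\mathbb C^n:\ \textstyle\sum_ic_iz_i'\text{ has an antiderivative in }F\Big\}
\]
is zero.

Let $p$ range over the additive group generated by the $p_i$. The functions $e^p$ are linearly independent over $\mathbb C(t)$, as their growth for $t\to+\infty$ shows. So for each real $s$, the map $e^p\mapsto e^{p(s)}e^p$ extends to an automorphism of $F$ that fixes $\mathbb C(t)$ and commutes with differentiation. Hence $L$ is invariant under the diagonal matrix with entries $e^{p_i(s)}$.

Choose $s$ so that these entries are distinct. If $L\ne0$, it then contains a coordinate vector, so some $z_i$ lies in $F$. This contradicts Liouville's theorem that $\Phi$ is not elementary \cite{Ros}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mimo}]
The transition probabilities of one branch span the same space as $1$ and the functions $z_\ell$ of its comparators. Note that $z_{-\ell}=-z_\ell$. Since the branches are independent, $V_i$ is spanned by the monomials $\prod_\ell z_\ell$ indexed by the selections of receiver $i$. By Lemma~\ref{lem:alg}, $V_1\subset V_2$ exactly when every legitimate selection is a selection of the eavesdropper. Lemma~\ref{lem:null}, whose proof is valid in $\R^d$, gives the first assertion.

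Now assume this inclusion. It suffices to assign to the legitimate branches distinct branches of the eavesdropper that contain their comparators, for then $Y_1$ can be simulated and $C_s=0$.

With one-bit ADCs, the selection consisting of all legitimate comparators provides the assignment. Suppose instead that the eavesdropper's gains are distinct up to sign. The one-element selections show that all comparators of a legitimate branch with gain $h$ belong to the unique eavesdropper branch with gain $\pm h$. The two-element selections show that this assignment is injective.
\end{IEEEproof}

\section{On the Rate Guaranteed Against a $k$-Level Eavesdropper}\label{sec:scale}

We return to the single-antenna channel and fix the legitimate receiver's ADCs. Let $C^{(k)}$ be the infimum of $C_s$ over all eavesdroppers whose two ADCs have at most $k$ levels each. Put $\sigma=|w_2|/|w_1|$.

\begin{theorem}\label{thm:scale}
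For all sufficiently large $k$:
\begin{itemize}
\item[(a)] If $\sigma<1$, then $C^{(k)}=\Theta(1)$.
\item[(b)] If $\sigma\ge1$ and the channel is not aligned, then $C^{(k)}=\Theta(k^{-2})$.
\item[(c)] If $\sigma>1$ and the channel is aligned, then
\[
k^{-2}\beta^{2k}\lesssim C^{(k)}\le\gamma^{2k}e^{O(\sqrt k)},
\]
where
\[
\beta=\frac{\sigma-1}{\sigma+1},\qquad
\gamma=\frac{\sqrt{2\sigma^2-1}-1}{\sqrt{2\sigma^2-1}+1}.
\]
\item[(d)] If $\sigma=1$ and the channel is aligned, then $C^{(k)}=0$.
\end{itemize}
\end{theorem}

Part (d) follows from Corollary~\ref{cor:adc}. The difference between (b) and (c) is geometric. A threshold line that is oblique to the eavesdropper's grid must, within distance $O(k)$, pass deep inside one of its cells. The transmitter can afford to go there a fraction $k^{-2}$ of the time. A parallel line offers no such place, and secrecy must come from the error made in approximating a Gaussian with $k$ thresholds.

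We replace $X$ by $w_2X$, which changes $J$ by a constant factor. The eavesdropper now quantizes $X+G$ with an axis-parallel grid. The legitimate receiver quantizes $X+\sigma G'$ with a fixed grid, which is axis-parallel exactly when the channel is aligned. For $\sigma\geq1$ we put $S=\sigma^2-1$.

Let $\phi_n$ be the Hermite functions, orthonormal in $L^2(\R)$. Each $\phi_n(y)$ is $e^{-y^2/2}$ times a polynomial of degree $n$. Mehler's formula \cite{Sze} states that, for $0<b<1$,
\begin{equation}\label{eq:mehler}
\sum_{n\ge0}b^n\phi_n(y)\phi_n(z)=
\frac{e^{-\frac{1-b}{1+b}\frac{(y+z)^2}{4}-\frac{1+b}{1-b}\frac{(y-z)^2}{4}}}{\sqrt{\pi(1-b^2)}}.
\end{equation}

\subsection{Achievability}
Fix a threshold line $\Lambda$ of the legitimate receiver, a point $x_0\in\Lambda$, and a unit normal $e$ to $\Lambda$. The legitimate receiver will use only the sign $\xi\in\{\pm1\}$ that tells on which side of $\Lambda$ its observation falls.

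\begin{IEEEproof}[Proof of (a)]
The upper bound is $\log|\mathcal Y_1|$. For the lower bound, let $X=x_0+Te$ with $T\sim\mathcal N(0,1)$, and let
\[
\Pp(U=\pm1\,|\,T)=(1\pm\sin\omega T)/2.
\]
Then $U$ is uniform. For $Z_s=T+sG$,
\[
\E[U|Z_s]=e^{-\frac{\omega^2s^2}{2(1+s^2)}}\sin\frac{\omega Z_s}{1+s^2}.
\]
Even an eavesdropper without ADCs learns no more than $Z_1$. So $I(U;Y_2)\le e^{-\omega^2/2}$ by \eqref{eq:quad}.

Integration by parts shows that $\E[\sgn(G)\sin aG]\sim2\varphi_1(0)/a$ as $a\to\infty$. Since $\xi=\sgn Z_\sigma$, \eqref{eq:quad} gives
\[
I(U;Y_1)\gtrsim\omega^{-2}e^{-\omega^2\sigma^2/(1+\sigma^2)}
\]
for large $\omega$. As $\sigma^2/(1+\sigma^2)<1/2$, a large fixed $\omega$ makes \eqref{eq:ach} positive, uniformly in $k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in (b)]
Let $\mu>0$ be the smaller of the absolute values of the coordinates of $e$, and let $D>1$. The eavesdropper has at most $2(k-1)$ threshold lines. The points of $\Lambda$ within distance $D$ of any one of them form a segment of length at most $2D/\mu$. Hence some $x_1\in\Lambda$ with $|x_1-x_0|\le2kD/\mu$ is at distance at least $D$ from all these lines.

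Send $X=x_1+Ue$. By \eqref{eq:quad},
\[
I(U;Y_1)\ge c_0:=\tfrac12\big(2\Phi(1/\sigma)-1\big)^2.
\]
For both values of $U$, the output $Y_2$ is the cell of $x_1$ with probability at least $1-4\Phi(1-D)$. Hence
\[
I(U;Y_2)\le\E\big|\E[U|Y_2]\big|\le4\Phi(1-D).
\]
Fix $D$ so that this is at most $c_0/2$. Since $\E|X|^2\lesssim k^2$, \eqref{eq:ach} gives $C_s\gtrsim k^{-2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in (c)]
We signal along the normal to $\Lambda$, with $x_0$ as the origin. The shift adds $O(1)$ to the power, up to a factor of two. Only one of the eavesdropper's ADCs is affected by the input. Call its thresholds $q_i$; there are at most $k-1$ of them.

Let $\tilde\phi_n(y)=(2\sigma)^{-1/4}\phi_n(y/\sqrt{2\sigma})$. By counting dimensions, there is a real function $v=\sum_{n<k}a_n\tilde\phi_n$ with $\sum a_n^2=1$ and $(v*\varphi_2)(q_i)=0$ for all $i$. Define
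\[
u(x)=\E[v(x+G)v(x-G)],\qquad \nu(dx)=-u'(x)\,dx.
\]
The variables $G'+G$ and $G'-G$ are independent with variance $2$. Therefore
\begin{equation}\label{eq:square}
u*\varphi_1=(v*\varphi_2)^2 .
\end{equation}
We have $\nu(\R)=0$, and integration by parts gives
\[
\int\Phi(x-q_i)\,d\nu=(u*\varphi_1)(q_i)=0.
\]
So $\nu$ annihilates all the eavesdropper's transition probabilities. For the legitimate receiver, \eqref{eq:square} gives
\begin{align*}
\int\Phi(x/\sigma)\,d\nu&=\int u\,\varphi_{\sigma^2}=\int(v*\varphi_2)^2\varphi_S\\
&=\iint v(y)v(z)H(y,z)\,dy\,dz,
\end{align*}
where $H(y,z)=\int\varphi_2(y-q)\varphi_2(z-q)\varphi_S(q)\,dq$. This kernel is a constant multiple of
\[
\exp\Big(-\frac{(y+z)^2}{8\sigma^2}-\frac{(y-z)^2}{8}\Big).
\]
By \eqref{eq:mehler} with $b=\beta$, it is a positive multiple of $\sum_n\beta^n\tilde\phi_n(y)\tilde\phi_n(z)$. Hence
\begin{equation}\label{eq:signal}
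\int\Phi(x/\sigma)\,d\nu\gtrsim\sum_{n<k}\beta^na_n^2\ge\beta^k .
\end{equation}

It remains to bound the size of $\nu$. By the Hermite recurrences, differentiation and multiplication by $y$ map the span of the first $n$ functions $\tilde\phi_m$ into the span of the first $n+1$, with norm $O(\sqrt n)$. We have $u'(x)=2\E[v'(x+G)v(x-G)]$ and $2x^2\le(x+G)^2+(x-G)^2$. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
|\nu|(\R)&\le2\|v'\|_2\|v\|_2\lesssim k^{1/2},\\
\int x^2d|\nu|&\le\|y^2v'\|_2\|v\|_2+\|v'\|_2\|y^2v\|_2\lesssim k^{3/2}.
\end{align*}
Take $L=\Theta(\sqrt k)$ with $L\ge|\nu|(\R)$. Given $U=\pm1$, draw the input from $\nu^\pm/L$ and place the remaining mass at the origin. The two input laws differ by $\nu/L$. Hence $I(U;Y_2)=0$, and $\E[U\xi]\gtrsim\beta^k/\sqrt k$ by \eqref{eq:signal}. The power is $O(k)$. Now \eqref{eq:ach} and \eqref{eq:quad} give $C_s\gtrsim\beta^{2k}/k^2$.
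\end{IEEEproof}

\subsection{Converse}
\begin{lemma}\label{lem:sato}
Let $R(y_1|y_2)$ be a stochastic kernel. For each $x$, let $\pi_x$ be a coupling of $P_{Y_1|X=x}$ and $P_{Y_2|X=x}$, measurable in $x$. Put
\[
\Psi(x)=\E\big[D\big(\pi_x(\cdot|Y_2)\,\|\,R(\cdot|Y_2)\big)\,\big|\,X=x\big].
\]
If $\Psi(x)\le a+b|x|^2$ for all $x$, with $a,b\geq0$, then $C_s\le a+bJ$.
\end{lemma}
\begin{IEEEproof}
Achievability depends only on the two marginal channels, so we may couple the outputs by $\pi_x$. Fano's inequality and the secrecy condition give
\[
H(M)-o(n)\le I(M;Y_1^n|Y_2^n)\le I(X^n;Y_1^n|Y_2^n).
\]
Replacing $P_{Y_1^n|Y_2^n}$ by $R^{\otimes n}$ can only increase the last term. After this replacement it equals $\sum_t\E\Psi(X_t)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in (b)]
Let $K=\lfloor k/2\rfloor-1$, and give both ADCs of the eavesdropper the thresholds
\[
i^3/K^2,\qquad -K\le i\le K.
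\]
Couple the outputs as follows. With $Z=x+G$, let $Y_2$ be the cell $E$ that contains $Z$, and let $Y_1$ be the legitimate cell of $Z+\sqrt S\,G'$. For bounded $E$, let $R(\cdot|E)$ be the law of $Y_1$ when $Z$ is uniform on $E$. For unbounded $E$, let it be uniform on $\mathcal Y_1$.

The unbounded cells contribute at most
\[
\Pp(|Z|\ge K)\log|\mathcal Y_1|\lesssim(1+|x|^2)/K^2
\]
to $\Psi(x)$.

Now consider a bounded cell $E$ with diameter $d_E$. The interval from $i^3/K^2$ to $(i+1)^3/K^2$, $0\le i<K$, has length at most $\min\{3,3(i+1)^2/K^2\}$. Hence $d_E\le5$, and $d_E^3\lesssim(1+|z|^2)/K^2$ for every $z\in E$. For the cell containing $Z$, this gives
\begin{equation}\label{eq:diam}
d_E\le\delta(1+|G|),\qquad\delta^3=\Theta\big((1+|x|^2)/K^2\big).
\end{equation}

We use two facts. First, if $\log(dP/dP')$ has oscillation at most $a$, then $D(P\|P')\le a^2/8$. Indeed, along the exponential family from $P'$ to $P$, the divergence equals $\int_0^1t\,\mathrm{Var}_t(\log dP/dP')\,dt$, and each variance is at most $a^2/4$. Second, a channel contracts divergence by a factor at most its Dobrushin coefficient, which is the largest total variation distance between two of its rows \cite[Thm.~1]{PW}.

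On $E$, the log-density of $Z$ has oscillation at most $d_E(|z-x|+5)$, for any $z\in E$. Let $\eta_E$ be the Dobrushin coefficient of the channel $Z\to Y_1$ restricted to $E$, and set $\eta_E=0$ for unbounded cells. By the two facts and \eqref{eq:diam}, the bounded cells contribute at most a constant times
\begin{equation}\label{eq:cells}
\delta^2\,\E\big[\eta_E(1+|G|)^4\big].
\end{equation}

If $\sigma>1$, then $\eta_E\le d_E/\sqrt S$, so \eqref{eq:cells} is $O(\delta^3)$.

If $\sigma=1$, then $\eta_E=0$ unless $E$ meets one of the finitely many legitimate threshold lines. In that case $Z$ is within $\delta(1+|G|)$ of that line. The probability of this event together with $n\le|G|<n+1$ is $O(\delta(n+1)^2e^{-n^2/2})$, by bounding the area of a strip inside a disc. Summing over $n$ shows again that \eqref{eq:cells} is $O(\delta^3)$.

Thus $\Psi(x)\lesssim(1+|x|^2)/K^2$, and Lemma~\ref{lem:sato} completes the proof.
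\end{IEEEproof}

In the aligned case, the eavesdropper places its thresholds at the nodes of the following quadrature rule, which is constructed in the Appendix.

\begin{lemma}\label{lem:gh}
Let $\sigma>1$ and $\rho=S/\sigma^2$. For every $K\ge1$ there are nodes $q_1,\dots,q_K$ and weights $\lambda_i>0$ such that, for all $\mu\in\R$,
\[
\Big|\sum_i\lambda_i\varphi_\rho(q_i-\mu)-1\Big|\lesssim K\gamma^K\exp\Big(\frac{\mu^2}{4\rho S}\Big).
\]
\end{lemma}

\begin{IEEEproof}[Proof of the upper bound in (c)]
The aligned channel is a product of two real channels, and $\Psi$ is additive for product kernels and product couplings. So we treat one real channel and bound $\Psi$ uniformly in $x$.

Let the legitimate thresholds be $t_1<\dots<t_{m-1}$, and let $W_l(x)$ be the probability of the $l$th interval, $1\le l\le m$. Put $K=k-1$, $\epsilon=K\gamma^K$ and $Z=x+G$. The eavesdropper quantizes $Z$ at the nodes of Lemma~\ref{lem:gh}.

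\emph{1) The kernel.} For $1\le l<m$, let $T_l$ take the value $q_i$ with probability proportional to $\lambda_i\varphi_S(q_i-t_l)$. Set $T_0=-\infty$ and $T_m=\infty$. The $T_l$ increase in the likelihood ratio order, so
\[
R_l(z)=\Pp(T_{l-1}\le z)-\Pp(T_l\le z)
\]
is a probability vector. It depends on $z$ only through the eavesdropper's cell, and $R_m$ is nondecreasing. Put
\[
\tilde W_l(x)=\E R_l(Z),\qquad\delta_l=W_l-\tilde W_l.
\]

We have
\[
\varphi_S(q-t)\varphi_1(y-q)=\varphi_{\sigma^2}(y-t)\,\varphi_\rho\big(q-\rho(y+t/S)\big).
\]
Therefore Lemma~\ref{lem:gh} gives, for $t=t_l$,
\begin{multline*}
\Big|\sum_i\lambda_i\varphi_S(q_i-t)\varphi_1(y-q_i)-\varphi_{\sigma^2}(y-t)\Big|\\
\le\epsilon\,e^{-y^2/(4\sigma^2)+O(1+|y|)}.
\end{multline*}
Integrating over $\R$ shows that the normalizing constant of $T_l$ is $1+O(\epsilon)$. So a bound of the same form holds for the difference between the density of $T_l-G$ and $\varphi_{\sigma^2}(\cdot-t_l)$. Integrating over $(x,\infty)$ if $x\ge0$, and over $(-\infty,x)$ otherwise, we obtain
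\begin{equation}\label{eq:err}
|\delta_l(x)|\le\epsilon\,e^{-x^2/(4\sigma^2)+O(1+|x|)}.
\end{equation}

In Lemma~\ref{lem:sato} we use the kernel $R'_l=(1-\epsilon^2)R_l+\epsilon^2/m$. We treat $x\ge0$. The case $x<0$ is symmetric, with output $1$ in the role of output $m$. For $x\ge0$ and $l<m$,
\begin{equation}\label{eq:W}
W_l(x)=e^{-x^2/(2\sigma^2)+O(1+x)}.
\end{equation}

Define $x_K>0$ by $e^{-x_K^2/(4\sigma^2)}=\epsilon\,e^{A\sqrt K}$. Then $x_K=O(\sqrt K)$, with a constant independent of $A\geq0$. By \eqref{eq:err} and \eqref{eq:W}, we can fix $A$ so large that
\begin{equation}\label{eq:rel}
\max_{l<m}\ \sup_{0\le x\le x_K}\frac{|\delta_l(x)|}{W_l(x)}\to0\qquad(K\to\infty).
\end{equation}

\emph{2) An overlap bound.} Since $\sigma>1$, we can fix $z_0<0$ such that $\Pp(x+G<z_0)\le W_l(x)/4$ for all $x\ge0$ and $l<m$. For the same reason, we can then fix a very negative $x'$ such that $\Pp(x'+G>z_0)\le W_m(x')/3$.

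Monotonicity of $R_m$ gives $\tilde W_m(x')\le R_m(z_0)+W_m(x')/3$. By \eqref{eq:err}, it follows that $R_m(z_0)\ge W_m(x')/3$ for large $K$. Using \eqref{eq:rel}, for $0\le x\le x_K$ and $l<m$ we get
\begin{align}
\E[R_l(Z)R_m(Z)]&\ge R_m(z_0)\big(\tilde W_l(x)-W_l(x)/4\big)\nonumber\\
&\gtrsim W_l(x).\label{eq:overlap}
\end{align}

\emph{3) Inputs $0\le x\le x_K$.} Put $\alpha_l=\delta_l(x)/\E[R_lR_m]$ for $l<m$. By \eqref{eq:rel} and \eqref{eq:overlap}, $|\alpha_l|\le1$ for large $K$. Given the eavesdropper's cell, let $Y_1$ have the law
\[
\pi_l=R_l(1+\alpha_lR_m)\ \ (l<m),\qquad
\pi_m=R_m\Big(1-\sum_{l<m}\alpha_lR_l\Big).
\]
This is a probability vector and $\E\pi_l=W_l(x)$, so it defines a coupling. By Cauchy--Schwarz,
\begin{align*}
\chi^2(\pi\|R)&=\sum_{l<m}\alpha_l^2R_lR_m^2+R_m\Big(\sum_{l<m}\alpha_lR_l\Big)^2\\
&\le2\sum_{l<m}\alpha_l^2R_lR_m .
\end{align*}
Also $D(\pi\|R')\le\chi^2(\pi\|R)-\log(1-\epsilon^2)$. Taking expectations and using \eqref{eq:err}, \eqref{eq:W} and \eqref{eq:overlap},
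\[
\Psi(x)\lesssim\epsilon^2+\sum_{l<m}\frac{\delta_l(x)^2}{W_l(x)}\le\epsilon^2e^{O(\sqrt K)}.
\]

\emph{4) Inputs $x>x_K$.} Both $1-W_m$ and $1-\tilde W_m$ are nonincreasing. By \eqref{eq:W} and \eqref{eq:rel} at $x_K$, both are at most $\epsilon^2e^{O(\sqrt K)}$ here. Take $Y_1$ independent of $Y_2$. On $[\epsilon^2/m,1]$ we have $\log(1/s)\lesssim K(1-s)$, by convexity. Hence
\begin{align*}
\Psi(x)&\le\E\log\frac1{R'_m(Z)}+(1-W_m(x))\log\frac m{\epsilon^2}\\
&\lesssim K\big(\epsilon^2+(1-\tilde W_m(x))+(1-W_m(x))\big)\\
&\le\epsilon^2e^{O(\sqrt K)}.
\end{align*}

Thus $\sup_x\Psi(x)\le\gamma^{2k}e^{O(\sqrt k)}$, and Lemma~\ref{lem:sato} applies with $b=0$.
\end{IEEEproof}

\begin{remark}
The two exponents in (c) satisfy
\[
\cosh\log\frac1\beta=1+\frac2S,\qquad\cosh\log\frac1\gamma=1+\frac1S.
\]
Since $\cosh(\sqrt2y)-1\ge2(\cosh y-1)$, their ratio is at most $\sqrt2$. It tends to $1$ as $\sigma\downarrow1$. The proof shows that (c) also holds for the real channel, and that its upper bound holds with unlimited power.
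\end{remark}

\section{Conclusion and Discussions}\label{sec:concl}
For a single-antenna Gaussian wiretap channel with finite quantizers, we have determined exactly when the secrecy capacity is positive. Whenever it is, a positive rate needs neither leakage nor large amplitude. We have also found the optimal order of the rate guaranteed against $k$-level ADCs. The one exception is an aligned and stronger eavesdropper, for which we have found the order of the logarithm of this rate.

Our zero-leakage schemes randomize the input given $U$, and they rely on exact knowledge of the eavesdropper's parameters. The scheme of \cite{NL} takes $U=X$, and that feature of their result is not implied by ours.

Three questions remain open. The first is the exact exponent in Theorem~\ref{thm:scale}(c). The second is an explicit condition for $C_s>0$ with multiple antennas when the legitimate ADCs have more than one bit and the eavesdropper has repeated gains; there, Theorem~\ref{thm:mimo} settles only the zero-leakage question. The third is the exact value of $C_s$ for given ADCs.

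\appendix[Proof of Lemma~\ref{lem:gh}]
Let $u_i$ and $\omega_i>0$ be the nodes and weights of the $K$-point Gauss rule for $\mathcal N(0,1)$. We use the classical facts \cite{Sze} that $u_i^2\le4K$ and that, for every polynomial $g$,
\[
\E g(G)-\sum_i\omega_ig(u_i)=\frac{K!}{(2K)!}\,g^{(2K)}(\zeta)
\]
for some real $\zeta$. In particular, the rule does not overestimate any even moment. Expanding the exponential in a power series gives
\[
\sum_i\omega_ie^{u_i^2/2}\le e^2\,\E e^{(1-1/K)G^2/2}=e^2\sqrt K.
\]

Define
\[
\mathcal Lg=\sum_i\frac{\omega_i}{\varphi_1(u_i)}\,g(u_i)-\int g .
\]
Then $\mathcal L\phi_n=0$ for $n<2K$. Since $\|\phi_n'\|_2^2=\|u\phi_n\|_2^2=n+\frac12$, we have $\|\phi_n\|_\infty\lesssim n^{1/4}$ and $\|\phi_n\|_1\lesssim n^{1/2}$ for $n\geq1$. Hence $|\mathcal L\phi_n|\lesssim n^{3/4}$ for $n\ge2K$.

Put $\theta=(1+2S)^{-1/2}$, so that $\theta=(1-\gamma)/(1+\gamma)$. Completing the square in \eqref{eq:mehler} with $b=\sqrt\gamma$ gives
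\[
\varphi_\theta\big(u-\sqrt{1-\theta^2}\,y\big)=c\,e^{\theta y^2/2}\sum_{n\ge0}\gamma^{n/2}\phi_n(u)\phi_n(y),
\]
where $c$ depends only on $\theta$. The series converges uniformly and in $L^1(du)$. Applying $\mathcal L$ term by term and using $\sum_{n\ge2K}n\gamma^{n/2}\lesssim K\gamma^K$, we obtain
\[
|\mathcal L\varphi_\theta(\cdot-a)|\lesssim K\gamma^K\exp\Big(\frac{\theta a^2}{2(1-\theta^2)}\Big),\qquad a\in\R .
\]

Finally, let $r=\sqrt{\rho/\theta}$, $q_i=ru_i$ and $\lambda_i=r\omega_i/\varphi_1(u_i)$. Then
\[
\sum_i\lambda_i\varphi_\rho(q_i-\mu)-1=\mathcal L\varphi_\theta(\cdot-\mu/r).
\]
Because $\theta^2/(1-\theta^2)=1/(2S)$, the exponent at $a=\mu/r$ equals $\mu^2/(4\rho S)$. This proves the lemma.

\end{document}
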